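\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newcommand{\re}{{\rm Re\,}}
\newcommand{\tr}{{\rm tr\,}}
\newcommand{\dia}{{\rm diag\,}}
\newcommand{\sech}{{\rm sech\,}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gap}{\vspace{4mm}}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}
\begin{center}
\section*{Higher-rank Numerical Ranges of Random Hermitian Tuples}
\end{center}

\vspace{8mm}

\noindent
{\bf Abstract}

Counting parameters suggests that $m$ Hermitian matrices of size $n$ should have a nonempty joint rank-$k$ numerical range when $2k(n-k)\ge m(k^2-1)$. For particular matrices this is wrong by a factor of two in $k$. We prove that it is right for independent Gaussian matrices. With probability tending to one, the largest admissible rank is exactly the predicted one if $m/n^{2/3}\to\infty$, and it is asymptotic to the predicted one whenever $m\to\infty$, uniformly in $n$. Thus, for large $m$ and $n/m$, the largest quantum error-correcting code of a typical operator system has dimension about $2n/m$, twice what can be guaranteed for all systems. The proof combines a second moment estimate on the Grassmannian, Gaussian concentration, and an iteration which solves a system of Riccati equations after a small loss of rank.

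\vspace{8mm}

\noindent
\emph{AMS Subject Classification}: 15A60, 60B20, 81P73\\
\emph{Keywords}: Joint higher-rank numerical range; Gaussian unitary ensemble; quantum error correction.

\newpage

Let $\bA=(A_1,\ldots,A_m)$ be a tuple of $n$-by-$n$ Hermitian matrices. Its \emph{joint rank-$k$ numerical range} $\Lambda_k(\bA)$ consists of those $\lambda$ in $\mathbb{R}^m$ for which
\[
X^*A_jX=\lambda_jI_k\quad(1\le j\le m)\quad\mbox{for some $n$-by-$k$ matrix $X$ with } X^*X=I_k .
\]
We call the range of such an $X$ a \emph{code} for $\bA$. If the products $E_a^*E_b$ of the Kraus operators of a quantum channel span the same space as $I_n,A_1,\ldots,A_m$, then the codes are precisely the subspaces on which the channel can be reversed \cite{KLV}. This is why the sets $\Lambda_k$ were introduced \cite{CKZ,LP}. They decrease as $k$ grows, and the first thing one wants to know about them is the number
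\[
\kappa(\bA)=\max\{k:\Lambda_k(\bA)\ne\emptyset\}.
\]

For $m=2$, eigenvalues settle the matter. Li and Sze \cite{LS} described $\Lambda_k(\bA)$ by the $k$th eigenvalues of the real combinations of $A_1$ and $A_2$, and Gau and Wu \cite{GW} proved that these ranges and the Kippenhahn polynomial $\det(x_1A_1+x_2A_2+zI_n)$ determine each other. Nothing of this kind holds for $m=3$. If $S_1,S_2,S_3$ are the Pauli matrices, then the triples $\bA=(S_j\otimes I_2)$ and $\bB=(S_j\oplus(-S_j))$ share the polynomial $(z^2-x_1^2-x_2^2-x_3^2)^2$. The origin is in $\Lambda_2(\bB)$. It is not in $\Lambda_2(\bA)$, since no $2$-by-$2$ matrices satisfy $X_1^*X_1=X_2^*X_2=I_2/2$ and $X_1^*X_2=0$.

For general $m$, work on $\kappa$ has concentrated on bounds valid for every tuple. Following Knill, Laflamme and Viola \cite{KLV}, Li and Poon \cite{LP} showed that $\Lambda_k(\bA)\ne\emptyset$ when $n\ge(k-1)(m+1)^2$. Recently Zhang \cite{Z} (see the account in \cite{L}) lowered this to $n\ge(m+1)k-1$, and Liu \cite{L} found the sharp condition $n\ge m+2$ for $k=2$. Weaver \cite{W} gave tuples with $\kappa(\bA)\le\lceil n/(m+1)\rceil$ and conjectured that none is worse. On the other hand, a $k$-dimensional subspace depends on $2k(n-k)$ real parameters and a code must satisfy $m(k^2-1)$ real equations. The largest integer $k$ with $2k(n-k)\ge m(k^2-1)$ is
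\begin{equation}\label{kstar}
k_*=\left\lfloor\frac{n+\sqrt{n^2+m(m+2)}}{m+2}\right\rfloor,\qquad\mbox{and}\qquad \left|k_*-\frac{2n}{m+2}\right|<1 .
\end{equation}
For large $m$ and $n/m$, this is about twice Weaver's number.

\gap

Our aim is to locate $\kappa(\bA)$ between these two values for a typical tuple. Let $H_n$ be the real space of $n$-by-$n$ Hermitian matrices with the inner product $\tr(AB)$. A \emph{GUE matrix} is a standard Gaussian vector in $H_n$. The answer is that the upper value is the correct one.

\gap

{\bf Theorem 1.} \emph{Let $A_1,\ldots,A_m$ be independent $n$-by-$n$ GUE matrices.}

(a) \emph{Almost surely, $\kappa(\bA)\le k_*$.}

(b) \emph{There is an absolute constant $m_0$ such that, for all $m\ge m_0$ and all $n$,}
\[
\PP(\kappa(\bA)=k_*)\ge\exp(-140\,n^2/m^3).
\]

(c) \emph{For every $\varepsilon>0$,}
\[
\lim_{m\to\infty}\ \inf_{n\ge1}\ \PP\big(\kappa(\bA)\ge(1-\varepsilon)k_*\big)=1 .
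\]

\gap

So $\kappa(\bA)$ equals the explicit integer $k_*$ with probability tending to one if $m/n^{2/3}\to\infty$, and $\kappa(\bA)=(2+o(1))n/m$ in probability if both $m$ and $n/m$ tend to infinity. For $m<n^2$, the span of $I_n,A_1,\ldots,A_m$ is uniformly distributed among the operator systems of dimension $m+1$. These are the random quantum graphs of \cite{CW}, and $\kappa$ is their anticlique number. Theorem 1 is thus a counterpart of the classical determination of the independence number of a random graph \cite{BE,F}. We know of no earlier lower bound for typical tuples beyond the universal ones quoted above.

Some restriction on $m$ is needed: for $m=1$ we have $\kappa(\bA)=\lceil n/2\rceil$ almost surely, whereas $k_*$ is about $2n/3$. Nor can the probability in (b) be replaced by $1$. Emptiness of $\Lambda_k$ is an open condition, so the tuples near Weaver's have $\kappa\le\lceil n/(m+1)\rceil$ as well. This distinguishes the problem from its analogue for alternating forms over an algebraically closed field, where a parameter count gives subspaces for every tuple \cite{BGH}. We do not know whether $\kappa(\bA)=k_*$ with high probability outside the range covered by (b), and we do not settle Weaver's conjecture, which concerns the worst tuple. Two further sharp statements do follow from (b).

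\gap

{\bf Corollary 2.} (a) \emph{If $m\ge m_0$, then the set of $\bA$ in $H_n^m$ with $\Lambda_k(\bA)\ne\emptyset$ has nonempty interior if and only if $2k(n-k)\ge m(k^2-1)$.}

(b) \emph{Let $m\to\infty$ and $k=o(\sqrt m)$. For $m$ independent GUE matrices, the probability that $\Lambda_k(\bA)\ne\emptyset$ is zero if $n<k+m(k^2-1)/(2k)$, and tends to one otherwise.}

\gap

{\em Proof}. The set in (a) is semialgebraic, so it has nonempty interior exactly when it has positive measure. Now apply Theorem 1 (a) and (b). The first half of (b) is Theorem 1 (a). For the second half, pass to principal submatrices and assume that $n$ is the least integer allowed. Then $k_*\ge k$ and $n^2/m^3\to0$, and Theorem 1 (b) applies. \qed

\gap

For instance, a typical tuple has a two-dimensional code as soon as $n\ge 3m/4+2$, while $n\ge m+2$ is needed for all tuples to have one.

\gap

We next fix notation and collect the standard facts to be used. The operator norm is $\|\cdot\|$ and the Frobenius norm is $\|\cdot\|_2$. For tuples, $\|\bA\|_2^2=\sum_j\|A_j\|_2^2$, and distances refer to this norm. We often use the inequality $|\tr (B^2)|\le\|B\|_2^2$. A \emph{complex Gaussian matrix} has independent entries $(g+ig')/\sqrt2$, with $g$ and $g'$ independent standard normal variables. The concentration inequality says that \emph{a $1$-Lipschitz function $f$ of a standard Gaussian vector satisfies}
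\begin{equation}\label{conc}
\PP(f\ge\EE f+t)\le e^{-t^2/2}\quad\mbox{and}\quad\PP(f\le\EE f-t)\le e^{-t^2/2}\qquad(t\ge0).
\end{equation}
\emph{If $A$ is an $n$-by-$n$ GUE matrix and $M$ is an $N$-by-$p$ complex Gaussian matrix with $p\le2N$, then}
\begin{equation}\label{norms}
\PP(\|A\|>3\sqrt n)\le2e^{-n/2}\quad\mbox{and}\quad\PP(\|M\|>5\sqrt N)\le2e^{-N/2}
\end{equation}
(cf. \cite[Chapters 5 and 6]{AS}). \emph{If $K$ and $L$ are independent, uniformly distributed $k$-dimensional subspaces of $\mathbb{C}^n$ and $n\ge2k$, then the squared cosines $x_1,\ldots,x_k$ of their principal angles have the density}
\begin{equation}\label{jacobi}
\frac1J\prod_{a<b}(x_a-x_b)^2\prod_a(1-x_a)^{n-2k}\quad\mbox{on }[0,1]^k .
\end{equation}
With $\Gamma_s=s!\prod_{j=0}^{s-1}(j!)^2$ and $\Gamma_0=1$, Selberg's integral and its Laguerre limit give
\begin{equation}\label{selberg}
J=\Gamma_k\prod_{j=0}^{k-1}\frac{(n-2k+j)!}{(n-k+j)!}\ge\frac{\Gamma_k}{n^{k^2}},\qquad
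\int_{(0,\infty)^s}\prod_{a<b}(y_a-y_b)^2e^{-\beta\sum y_a}\,dy=\frac{\Gamma_s}{\beta^{s^2}}
\end{equation}
for $\beta>0$ (cf. \cite[Chapters 3 and 4]{Fo}). Finally, we need Milnor's bound \cite{M}: \emph{an algebraic subset of $\mathbb{R}^p$ defined by polynomials of degree at most $q$ has at most $q(2q-1)^{p-1}$ connected components}.

\gap

The proof of Theorem 1 has two stages. Lemmas 3 to 6 use the second moment method to find a code with probability at least $e^{-7k^3/n}$. Subag \cite{S} has used this method, through the Kac--Rice formula, for zero sets of random polynomial systems; here we work with a smoothed count which involves no Jacobian. When $k^3/n$ is large, the probability so obtained is small, and we raise it by concentration, as Frieze \cite{F} did for random graphs. Concentration yields only an approximate code. Lemmas 7 to 9 turn it into an exact one.

Let $k\ge2$, and put
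\[
d=k^2-1\qquad\mbox{and}\qquad\Delta=2k(n-k)-md .
\]
For a $k$-dimensional subspace $K$ with an orthonormal basis forming the columns of $X$, let $\pi_K$ be the orthogonal projection of $H_n$ onto the $d$-dimensional space
\[
\mathcal{T}_K=\{XYX^*:Y\in H_k,\ \tr Y=0\},
\]
and let $r_K(\bA)^2=\sum_j\|\pi_KA_j\|_2^2$. Then $K$ is a code for $\bA$ if and only if $r_K(\bA)=0$. The set $\mathcal{S}$ of tuples with $\Lambda_k(\bA)\neq\emptyset$ is closed, and $\dist(\bA,\mathcal{S})=\min_Kr_K(\bA)$. For two subspaces $K$ and $L$, let $\sigma_1,\ldots,\sigma_d$ be the singular values of $\pi_K:\mathcal{T}_L\to\mathcal{T}_K$, and let
\[
w(K,L)=\prod_{i=1}^d(1-\sigma_i^2).
\]
Our first lemma estimates $w$ in hyperbolic coordinates.

\gap

{\bf Lemma 3.} \emph{If the squared cosines of the principal angles of $K$ and $L$ are $x_a=\tanh t_a$, $1\le a\le k$, then}
\[
w(K,L)\ge\prod_{a<b}\cosh^2(t_a-t_b)\prod_a(\sech t_a)^{2d/k}.
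\]

{\em Proof}. Choose orthonormal bases $X$ of $K$ and $\widetilde X$ of $L$ such that $X^*\widetilde X=C\equiv\dia(\sqrt{x_1},\ldots,\sqrt{x_k})$. In these bases, $\pi_K$ sends $Y$ to the traceless part of $CYC$. On the off-diagonal entries it has the singular value $\sqrt{x_ax_b}$ twice for each pair $a<b$. On the diagonal it acts as the compression of $C^2$ to $u^\perp$, where $u=(1,\ldots,1)^T/\sqrt k$. If $B$ is a positive definite diagonal matrix, then its compression to $u^\perp$ has determinant $(\det B)\,u^*B^{-1}u$, and this is at least $(\det B)^{1-1/k}$ by the arithmetic-geometric mean inequality. Taking $B=I_k\pm C^2$, we get
\[
w(K,L)\ge\prod_{a<b}(1-x_ax_b)^2\prod_a(1-x_a^2)^{1-1/k}.
\]
It remains to substitute $1-x_ax_b=\cosh(t_a-t_b)\,\sech t_a\,\sech t_b$. \qed

\gap

The parameter count now appears as the condition for an integral to converge. We allow a real number $\mu$ in place of $m$ for the sake of the case $\Delta=0$.

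\gap

{\bf Lemma 4.} \emph{Let $k\ge2$, $n\ge100k$ and $0<\tau\le1$, and let $\mu\ge2$ be a real number with $2k(n-k)-\mu d\ge\tau$. If $K$ and $L$ are independent and uniformly distributed, then}
\[
\EE\,w(K,L)^{-\mu/2}\le\exp\left(6.4\,k^3/n+e^{-n/5}/\tau\right).
\]

{\em Proof}. We put $x_a=\tanh t_a$ in (\ref{jacobi}) and use
\[
x_a-x_b=\sinh(t_a-t_b)\,\sech t_a\,\sech t_b,\quad 1-x_a=\frac{\sech^2t_a}{1+x_a},\quad dx_a=\sech^2t_a\,dt_a .
\]
After multiplication by the bound for $w^{-\mu/2}$ from Lemma 3, the exponent of $\sech t_a$ is
\[
2(k-1)+2(n-2k)+2-\mu d/k=(2k(n-k)-\mu d)/k\ge\tau/k .
\]
Since $\mu\ge2$, it follows that
\[
\EE\,w^{-\mu/2}\le\frac1J\int_{(0,\infty)^k}\prod_{a<b}\tanh^2(t_a-t_b)\prod_a(1+x_a)^{-(n-2k)}(\sech t_a)^{\tau/k}\,dt .
\]
Call the variable $t_a$ \emph{large} if $x_a>1/2$ and \emph{small} otherwise, and split the integral accordingly. Bound by $1$ each factor $\tanh^2$ which involves a large variable. As $\sech t\le2e^{-t}$, every large variable then contributes at most
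\[
\gamma\equiv(2/3)^{n-2k}\,2k/\tau .
\]
For the small variables put $y_a=\log(1+x_a)$. Then $dt_a/dy_a=1/(1-x_a)\le(1+x_a)^2=e^{2y_a}$, and hence
\[
|\tanh(t_a-t_b)|\le|t_a-t_b|\le|y_a-y_b|\,e^{2y_a+2y_b}.
\]
By (\ref{selberg}), the integral over $s$ small variables is at most $\Gamma_s(n-6k)^{-s^2}$. Therefore,
\begin{eqnarray*}
\EE\,w^{-\mu/2}&\le&\sum_{s=0}^k\binom ks\gamma^{k-s}\,\frac{\Gamma_s}{\Gamma_k}\,\frac{n^{k^2}}{(n-6k)^{s^2}}\\
&\le&\Big(1-\frac{6k}n\Big)^{-k^2}\sum_{s=0}^k\frac1{(k-s)!}\prod_{j=s}^{k-1}\frac{\gamma\,n^{2j+1}}{(j!)^2}\\
&\le&\Big(1-\frac{6k}n\Big)^{-k^2}\exp\big(\gamma n(en/k)^{2k}\big),
\end{eqnarray*}
where the last step uses $n^j/j!\le(en/k)^k$ for $j\le k$. Since $n\ge100k$, the first factor is at most $\exp(6.4k^3/n)$. For the same reason, $(3en/(2k))^{2k}\le e^{0.13n}$ and $2kn\le e^{0.06n}$, so that
\[
\gamma n(en/k)^{2k}=\frac{2kn}{\tau}\Big(\frac23\Big)^n\Big(\frac{3en}{2k}\Big)^{2k}\le\frac{e^{-n/5}}\tau .
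\]
This proves the lemma. \qed

\gap

From now on $\bA$ is a tuple of independent GUE matrices. For $h>0$, let
\[
g_K=(1+1/h)^{md/2}\exp(-r_K(\bA)^2/(2h)).
\]
The vectors $\pi_KA_j$ and $\pi_LA_j$ are standard Gaussian in $\mathcal{T}_K$ and $\mathcal{T}_L$, and their canonical correlations are the $\sigma_i$'s. Evaluating Gaussian integrals in one and two variables, we obtain
\begin{equation}\label{moments}
\EE\,g_K=1\qquad\mbox{and}\qquad\EE\,g_Kg_L=\prod_{i=1}^d\Big(1-\frac{\sigma_i^2}{(1+h)^2}\Big)^{-m/2}\le w(K,L)^{-m/2}.
\end{equation}

We shall later need codes whose off-diagonal blocks have a prescribed property. Let $\mathcal{G}$ be a closed set of $m$-tuples $(M_j)$ of $(n-k)$-by-$k$ matrices which is invariant under $(M_j)\mapsto(UM_jV)$ for all unitary $U$ and $V$. Denote by $\mathcal{S}(\mathcal{G})$ the set of $\bA$'s for which there is a unitary matrix $[X\ X']$, with $X$ having $k$ columns, such that each $X^*A_jX$ is scalar and $(X'^*A_jX)$ belongs to $\mathcal{G}$. This set is closed.

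\gap

{\bf Lemma 5.} \emph{Let $k,m\ge2$, $n\ge100k$ and $\Delta\ge1$. If a tuple of independent complex Gaussian matrices lies in $\mathcal{G}$ with probability $p$, then}
\[
\PP(\bA\in\mathcal{S}(\mathcal{G}))\ge p^2e^{-7k^3/n}.
\]

{\em Proof}. Let $\chi_K$ be the indicator of the event $(X'^*A_jX)\in\mathcal{G}$, where $[X\ X']$ is unitary and $X$ has range $K$. Let $Z_h=\int g_K\chi_K\,dK$, the integral being taken against the uniform probability measure. The blocks $X'^*A_jX$ are complex Gaussian and independent of $g_K$, so $\EE Z_h=p$. By (\ref{moments}) and Lemma 4 with $\tau=1$, we have $\EE Z_h^2\le e^{7k^3/n}$ for all $h$.

If $\bA$ is not in $\mathcal{S}(\mathcal{G})$, then $r_K(\bA)$ is bounded away from zero on the compact set $\{K:\chi_K=1\}$, and so $Z_h\to0$ as $h\to0$. Being bounded in $L^2$, the $Z_h$'s are uniformly integrable. Hence
\[
p=\lim_{h\to0}\EE\big(Z_h1_{\mathcal{S}(\mathcal{G})}\big)\le\big(e^{7k^3/n}\,\PP(\bA\in\mathcal{S}(\mathcal{G}))\big)^{1/2}
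\]
by the Cauchy--Schwarz inequality. \qed

\gap

When $\Delta=0$, the integral in Lemma 4 diverges for $\mu=m$. It does so slowly enough that we may stop at a very small $h$ instead of passing to the limit.

\gap

{\bf Lemma 6.} \emph{There is an absolute constant $C_0\ge100$ such that $\PP(\bA\in\mathcal{S})\ge e^{-7k^3/n}$ whenever $k\ge2$, $n\ge C_0k$ and $\Delta=0$.}

\gap

{\em Proof}. Here $3\le m\le2n$ and $md\le n^2$. Let $f=\dist(\cdot,\mathcal{S})$. We first show that
\begin{equation}\label{tube}
\PP(0<f(\bA)<\rho)\le2mn^2\,11^{2nk+2}\rho\qquad(\rho>0).
\end{equation}
On any line $\{\bA+t\bB\}$ in $H_n^m$, the set $\{f\le s\}$ is a projection of
\[
\Big\{(t,X,u):X^*X=I_k,\ \sum_j\|(X^*(A_j+tB_j)X)_0\|_2^2+u^2=s^2\Big\},
\]
where the subscript $0$ denotes the traceless part. These equations have degree at most $6$ in $2nk+2$ real variables. By Milnor's bound, $\{f\le s\}$ meets the line in at most $11^{2nk+2}$ intervals. Thus $f_\rho\equiv\min(f,\rho)$ has total variation at most $2\cdot11^{2nk+2}\rho$ on every line. Since the standard normal density is less than $1$, the same number bounds $\EE|\partial_if_\rho|$ for each of the $mn^2$ orthonormal coordinates. As $|\nabla f_\rho|=1$ almost everywhere on $\{0<f<\rho\}$, summing over the coordinates gives (\ref{tube}).

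Now let $\tau=e^{-n/10}$, $\mu=m-\tau/d$, $h=\exp(-e^{n/20})$ and $Z=\int g_K\,dK$. Each number $1-\sigma_i^2/(1+h)^2$ is at least $\max(1-\sigma_i^2,h)$. Hence (\ref{moments}) and Lemma 4 give $\EE Z=1$ and
\[
\EE Z^2\le h^{-\tau/2}\,\EE\,w^{-\mu/2}\le\exp\big(6.4k^3/n+2e^{-n/20}\big).
\]
On the event $f\ge h^{1/4}$, we have $Z\le(2/h)^{n^2}\exp(-h^{-1/2}/2)$. For large $n$, both this number and the right side of (\ref{tube}) with $\rho=h^{1/4}$ are less than $e^{-n^3}$. The Cauchy--Schwarz inequality then yields
\[
\PP(f=0)\ge\PP(f<h^{1/4})-e^{-n^3}\ge\frac{(1-e^{-n^3})^2}{\EE Z^2}-e^{-n^3}.
\]
Because $8/n\le k^3/n\le n^2$, this is at least $e^{-7k^3/n}$ once $n$ exceeds an absolute constant. \qed

\gap

We turn to the second stage. Regard a tuple $\bY$ in $H_k^m$ as the $mk$-by-$k$ matrix obtained by stacking the $Y_j$'s, and a tuple of $N$-by-$k$ matrices as the $N$-by-$mk$ matrix $M=[M_1\ \cdots\ M_m]$. Thus $M\bY=\sum_jM_jY_j$ and $\bY^*\bY=\sum_jY_j^2$. Up to a factor of $2$, the map $\bY\mapsto M\bY$ is the adjoint of the linearized equations for a code, and we want to bound it from below. The matrix $M$ itself has a large kernel when $N$ is near $mk/2$, so the bound must come from the fact that the $Y_j$'s are Hermitian. We first treat those $\bY$'s whose \emph{effective rank}
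\[
\phi(\bY)=\tr\big(T(I_k+T)^{-1}\big),\qquad T=\bY^*\bY,
\]
is proportional to $k$.

\gap

{\bf Lemma 7.} \emph{For $\varepsilon$ and $\eta$ in $(0,1)$, there are $\theta$ in $(0,1)$ and $m_1$ with the following property. Let $m\ge m_1$, $k\ge3$ and $2N\ge(1+\varepsilon)mk$, and let $M$ be an $N$-by-$mk$ complex Gaussian matrix. Then, with probability at least $1/2$, every $\bY$ in $H_k^m$ satisfies}
\begin{equation}\label{spread}
\|\bY\|_2^2\le4k\ \mbox{ and }\ \|M\bY\|_2^2\le\theta^2Nk\quad\Longrightarrow\quad\phi(\bY)<\eta k .
\end{equation}

{\em Proof}. Choose $\theta$ so that $\varepsilon(2\eta\log(1/\theta)-\log3)\ge172$. By (\ref{norms}), the set $\{S\in H_k:\|S\|\le3\sqrt k\}$ has volume at least $(2\pi)^{k^2/2}/2$, while $\{S\in H_k:\|S\|_2\le k\}$ has volume at most $(2\pi e)^{k^2/2}$. Comparing volumes, we see that $\{S\in H_k:\|S\|_2\le2\sqrt k\}$ has a $\theta$-net, in the operator norm, with at most $(40/\theta)^{k^2}$ elements.

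Fix $S_0$ in this net. Let $\mathcal{Y}$ be the set of $\bY$'s with $\|\bY\|_2^2\le4k$, $\phi(\bY)\ge\eta k$ and $\|T^{1/2}-S_0\|\le\theta$, and assume that it is nonempty. Put $T_0=S_0^2+\theta^2I_k$ and $\ell=\log\det(T_0/\theta^2)\ge0$. For $\bY$ in $\mathcal{Y}$, the norms of $T^{1/2}x$ and $S_0x$ differ by at most $\theta\|x\|$. Hence $T\le2T_0$ and $T_0/3\le T+\theta^2I_k\le3T_0$, and so
\begin{equation}\label{ell}
|\log\det(I_k+T/\theta^2)-\ell\,|\le k\log3 .
\end{equation}
For $s\ge0$, concavity of the logarithm gives $\log(1+s/\theta^2)\ge\frac s{1+s}\log(1/\theta^2)$. Thus $\ell\ge2\eta k\log(1/\theta)-k\log3\ge172k/\varepsilon$.

Since the $Y_j$'s are Hermitian, we have
\[
\sum_j\|T_0^{-1/4}Y_jT_0^{-1/4}\|_2^2=\sum_j\tr\big((Y_jT_0^{-1/2})^2\big)\le\tr(TT_0^{-1})\le2k .
\]
So $\mathcal{Y}$ lies in an ellipsoid which contains the ball of radius $\theta\sqrt{2k}$ in $H_k^m$ and has $e^{mk\ell/2}$ times its volume. Therefore, $\mathcal{Y}$ contains a $\theta\sqrt{2k}$-net of itself with at most $3^{mk^2}e^{mk\ell/2}$ elements.

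If $\|M\|\le5\sqrt N$ and $\|M\bY\|_2^2\le\theta^2Nk$ for some $\bY$ in $\mathcal{Y}$, then $\|M\bY'\|_2^2\le81\theta^2Nk$ for some $\bY'$ in this net. For a fixed $\bY'$, we have by (\ref{ell})
\[
\EE\exp(-\|M\bY'\|_2^2/\theta^2)=\det(I_k+\bY'^*\bY'/\theta^2)^{-N}\le3^{Nk}e^{-N\ell}.
\]
Note that $mk\le2N$ and $N-mk/2\ge\varepsilon N/2$. By Markov's inequality, some such $\bY'$ exists with probability at most
\[
3^{mk^2}e^{mk\ell/2}\cdot e^{81Nk}3^{Nk}e^{-N\ell}\le\exp(85Nk-\varepsilon N\ell/2)\le e^{-Nk}.
\]
Summing over $S_0$ and using (\ref{norms}), we find that (\ref{spread}) fails with probability at most $(40/\theta)^{k^2}e^{-Nk}+2e^{-N/2}$. As $N\ge mk/2$, this is less than $1/2$ for $m$ large. \qed

\gap

The remaining $\bY$'s can all be removed at once by passing to a subspace of small codimension. The argument is a quantitative relative of Flanders' method \cite{Fl} for spaces of matrices of bounded rank: one perturbs an element of maximal rank. We say that $\bV$ in $H_k^m$ is \emph{supported} on a subspace of $\mathbb{C}^k$ if $V_j=PV_jP$ for all $j$, where $P$ is the orthogonal projection onto that subspace.

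\gap

{\bf Lemma 8.} \emph{If $M$ satisfies {\rm(\ref{spread})}, then there is a subspace of $\mathbb{C}^k$ of codimension at most $21\eta k$ such that every $\bV$ in $H_k^m$ supported on it satisfies}
\[
\|M\bV\|_2^2\ge\theta^2N\|\bV\|_2^2/20 .
\]

{\em Proof}. The function
\[
\Phi(\bY)=\log\det(I_k+\bY^*\bY)-\frac14\|\bY\|_2^2-\frac{\|M\bY\|_2^2}{\theta^2N}
\]
attains its maximum on $H_k^m$, say at $\bY$. Differentiating $\Phi(t\bY)$ at $t=1$ gives
\[
\frac14\|\bY\|_2^2+\frac{\|M\bY\|_2^2}{\theta^2N}=\phi(\bY)\le k,
\]
and so $\phi(\bY)<\eta k$ by (\ref{spread}). Let $T=\bY^*\bY$, $G=(I_k+T)^{-1}$, $W_j=Y_jG^{1/2}$ and $Q=\sum_jW_jW_j^*$. The stacked matrix $\bW=\bY G^{1/2}$ is a contraction, and $\tr Q=\phi(\bY)$. Hence $T$ has at most $11\eta k$ eigenvalues greater than $1/10$, and $Q$ has at most $10\eta k$. Let $P$ be the projection onto the intersection of the spectral subspaces of $T$ and $Q$ for $[0,1/10]$. Its range has codimension at most $21\eta k$, and
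\begin{equation}\label{P}
PQP\le\tfrac1{10}P,\qquad PGP\ge\tfrac{10}{11}P,\qquad\|PG\bY^*\|^2=\|PGTGP\|\le\tfrac1{10}.
\end{equation}

Let $\bV$ be supported on the range of $P$. Put $U=\bW^*\bV$, $B_j=PW_jU$ and $\re B_j=(B_j+B_j^*)/2$. Since the $V_j$'s are Hermitian, $\|U\|_2^2=\sum_j\tr(V_j\,\re B_j)$. Moreover, $\sum_j\|B_j\|_2^2\le\|U\|_2^2$ and
\[
\sum_j|\tr(B_j^2)|=\sum_j|\tr((UPW_j)^2)|\le\tr(UPQPU^*)\le\tfrac1{10}\|U\|_2^2 .
\]
Thus $\sum_j\|\re B_j\|_2^2\le\frac{11}{20}\|U\|_2^2$, and the Cauchy--Schwarz inequality gives $\|U\|_2^2\le\frac{11}{20}\|\bV\|_2^2$.

The coefficient of $t^2$ in $\log\det(I_k+(\bY+t\bV)^*(\bY+t\bV))$ is
\[
\tr\big(G\,\bV^*(I_{mk}-\bW\bW^*)\bV\big)-\re\tr\big((G\bY^*\bV)^2\big).
\]
Recall that $\bV=\bV P$. By (\ref{P}), the first term is at least $\frac{10}{11}(\|\bV\|_2^2-\|U\|_2^2)\ge\frac9{22}\|\bV\|_2^2$, and the second has modulus at most $\|PG\bY^*\bV\|_2^2\le\frac1{10}\|\bV\|_2^2$. As $\Phi$ is maximal at $\bY$, we conclude that
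\[
\frac{\|M\bV\|_2^2}{\theta^2N}\ge\Big(\frac9{22}-\frac1{10}-\frac14\Big)\|\bV\|_2^2\ge\frac1{20}\|\bV\|_2^2 ,
\]
as asserted. \qed

\gap

The last lemma solves the nonlinear equations. The constant terms will be too large for a direct application of the contraction principle. At each step we therefore discard the few directions in which the correction is large.

\gap

{\bf Lemma 9.} \emph{For $1\le j\le m$, let
\[
F_j(Z)=R_j+M_j^*Z+Z^*M_j+Z^*D_jZ,
\]
where $R_j\in H_k$, $D_j\in H_N$, and $M_j$ and $Z$ are $N$-by-$k$. Suppose that, for some positive $b$ and $s$, we have $\|D_j\|\le b$ for all $j$ and $\|M\bY\|_2\ge s\|\bY\|_2$ for all $\bY$ in $H_k^m$. Then there are a matrix $Z$ and an orthogonal projection $P$ on $\mathbb{C}^k$ such that $PF_j(Z)P=0$ for all $j$ and}
\[
{\rm rank\,}P\ge k-22\,mb^2\|\bR\|_2^2/s^4 .
\]

{\em Proof}. The real-linear map $\mathcal{L}V=(M_j^*V+V^*M_j)_j$ into $H_k^m$ has the adjoint $\bY\mapsto2M\bY$. Hence it has a right inverse of norm at most $1/(2s)$. Let $\delta=s/(4b\sqrt m)$, $Z_0=0$ and $P_0=I_k$. We construct matrices $Z_i$ and decreasing projections $P_i$ such that $\bR^{(i)}\equiv(P_iF_j(Z_i)P_i)_j$ satisfies
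\[
\|\bR^{(i)}\|_2\le4^{-i}\|\bR\|_2\qquad\mbox{and}\qquad\|Z_i\|\le(1-2^{-i})\delta .
\]
Given $Z_i$ and $P_i$, take $V$ with $\mathcal{L}V=-\bR^{(i)}$ and $\|V\|_2\le\|\bR^{(i)}\|_2/(2s)$. Remove from the range of $P_i$ the eigenspaces of $P_iV^*VP_i$ with eigenvalues greater than $4^{-i-1}\delta^2$, and let $P_{i+1}$ be the projection onto what remains. The rank drops by at most
\[
4^{i+1}\|V\|_2^2/\delta^2\le4^{-i}\|\bR\|_2^2/(s\delta)^2 .
\]
Let $V'=VP_{i+1}$ and $Z_{i+1}=Z_i+V'$, so that $\|V'\|\le2^{-i-1}\delta$. After compression by $P_{i+1}$, the terms $M_j^*V'+V'^*M_j$ cancel $F_j(Z_i)$, and we are left with
\[
R_j^{(i+1)}=P_{i+1}(Z_i^*D_jV'+V'^*D_jZ_{i+1})P_{i+1}.
\]
Thus $\|\bR^{(i+1)}\|_2\le2\delta b\sqrt m\,\|V\|_2\le\|\bR^{(i)}\|_2/4$, which completes the induction. The $Z_i$'s converge to some $Z$, the $P_i$'s are eventually equal to some $P$, and $PF_j(Z)P=0$. The total loss of rank is at most $\frac43\|\bR\|_2^2/(s\delta)^2\le22mb^2\|\bR\|_2^2/s^4$. \qed

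\gap

It remains to put the two stages together.

\gap

{\em Proof of Theorem $1$}. (a) Let $k=k_*+1$; we may assume that $k\le n$. The pairs $(K,\bA)$ with $r_K(\bA)=0$ form a vector bundle over the Grassmannian, of total real dimension $mn^2+\Delta<mn^2$. Its image $\mathcal{S}$ in $H_n^m$ therefore has measure zero.

\vspace{3mm}

(b) Let $k=k_*$. If $k=1$, then the assertion follows from (a). If $k\ge2$, then $\Delta\ge0$ and $d\ge3k^2/4$ give $k\le8n/(3m)$. So $n\ge C_0k$ when $m\ge m_0\equiv3C_0$. We apply Lemma 6 if $\Delta=0$, and Lemma 5, with $\mathcal{G}$ the whole space, if $\Delta\ge1$. In either case,
\[
\PP(\kappa(\bA)\ge k_*)\ge e^{-7k^3/n}\ge\exp(-140n^2/m^3),
\]
and (a) finishes the argument.

\vspace{3mm}

(c) Fix $\varepsilon$ in $(0,1/4)$. Let $\theta$ be given by Lemma 7 for $\varepsilon$ and $\eta=\varepsilon/21$, and let $\zeta>0$ be a constant, depending only on $\varepsilon$, to be chosen below. Assume first that $m$ and $k_*$ are both sufficiently large in terms of $\varepsilon$. Put
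\[
k=\left\lfloor\frac{2n}{(1+\varepsilon)m+2}\right\rfloor,\qquad N=n-k\qquad\mbox{and}\qquad s=\theta\sqrt{N/20}.
\]
Then $2N\ge(1+\varepsilon)mk$, $\Delta\ge m$, $n\ge100k$, $n\ge m$ and, by (\ref{kstar}), $k\ge(1-2\varepsilon)k_*$.

Let $\mathcal{G}$ be the set of $M$'s for which there is a subspace of $\mathbb{C}^k$ of codimension at most $\varepsilon k$ such that $\|M\bV\|_2\ge s\|\bV\|_2$ for all $\bV$ supported on it. This set is closed and unitarily invariant. By Lemmas 7 and 8, its Gaussian measure is at least $1/2$. Since $k^3/n\le2k^2/m$, Lemma 5 gives
\[
\PP(\bA\in\mathcal{S}(\mathcal{G}))\ge\tfrac14e^{-14k^2/m}.
\]
We apply (\ref{conc}) to $f=\dist(\cdot,\mathcal{S}(\mathcal{G}))$. The lower tail shows that $\EE f\le(28k^2/m+3)^{1/2}\le\zeta k/2$. The upper tail and (\ref{norms}) then show that, except on an event of probability at most
\begin{equation}\label{fail}
\exp(-\zeta^2k^2/8)+2me^{-n/2},
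\end{equation}
we have $f(\bA)\le\zeta k$ and $\|A_j\|\le3\sqrt n$ for all $j$.

Consider such an $\bA$. Let $[X\ X']$ be a unitary matrix associated with a nearest point of $\mathcal{S}(\mathcal{G})$, and let $\lambda_j=\tr(X^*A_jX)/k$. In this basis,
\[
A_j-\lambda_jI_n=\begin{bmatrix}R_j&(M_j+E_j)^*\\ M_j+E_j&D_j\end{bmatrix},
\]
where $M\in\mathcal{G}$, $\|\bR\|_2\le\zeta k$, $\sum_j\|E_j\|_2^2\le\zeta^2k^2$ and $\|D_j\|\le6\sqrt n$. Intersect the subspace provided by $M\in\mathcal{G}$ with the spectral subspace of $\sum_jE_j^*E_j$ for $[0,s^2/(4m)]$, and call the result $S$. Its codimension is at most $\varepsilon k+4m\zeta^2k^2/s^2$. If $\bV$ is supported on $S$, then
\[
\Big\|\sum_jE_jV_j\Big\|_2\le\frac s{2\sqrt m}\sum_j\|V_j\|_2\le\frac s2\|\bV\|_2 ,
\]
and hence $\|\sum_j(M_j+E_j)V_j\|_2\ge(s/2)\|\bV\|_2$. So Lemma 9 applies on $S$, with $b=6\sqrt n$ and with $s/2$ in place of $s$. It yields a subspace $S'$ of $S$ and a linear map $Z:S'\to\mathbb{C}^N$ such that every $A_j-\lambda_jI_n$ compresses to zero on
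\[
\{Xv+X'Zv:v\in S'\}.
\]
This is a code for $\bA$ of the same dimension as $S'$. Since $mk\le2N$ and $n\le2N$, we have
\[
k-\dim S'\le\varepsilon k+\frac{4m\zeta^2k^2}{s^2}+\frac{22m\cdot36n\cdot\zeta^2k^2}{(s/2)^4}\le\varepsilon k+\frac{C\zeta^2}{\theta^4}\,k
\]
for an absolute constant $C$. We now choose $\zeta$ so that $C\zeta^2/\theta^4=\varepsilon$. Then $\kappa(\bA)\ge(1-2\varepsilon)k\ge(1-4\varepsilon)k_*$.

Finally, let $k_0$ be any sufficiently large constant. For those $n$ with $k_*\ge k_0$, the probability (\ref{fail}) is at most $\exp(-\zeta^2k_0^2/32)+2me^{-m/2}$. For the other $n$'s, (\ref{kstar}) gives $n\le(k_0+1)(m+2)/2$, so by (b) the probability that $\kappa(\bA)\ne k_*$ tends to zero uniformly as $m\to\infty$. Hence
\[
\limsup_{m\to\infty}\ \sup_{n\ge1}\ \PP\big(\kappa(\bA)<(1-4\varepsilon)k_*\big)\le\exp(-\zeta^2k_0^2/32).
\]
Letting $k_0\to\infty$ proves (c), as $\varepsilon$ is arbitrary. \qed

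\begin{thebibliography}{99}

\bibitem{AS} G. Aubrun and S. J. Szarek, \emph{Alice and Bob Meet Banach}, Amer. Math. Soc., Providence, 2017.

\bibitem{BE} B. Bollob\'as and P. Erd\H{o}s, Cliques in random graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 80 (1976), 419--427.

\bibitem{BGH} J. Buhler, R. Gupta and J. Harris, Isotropic subspaces for skewforms and maximal abelian subgroups of $p$-groups, \emph{J. Algebra} 108 (1987), 269--279.

\bibitem{CW} A. Chirvasitu and M. Wasilewski, Random quantum graphs, \emph{Trans. Amer. Math. Soc.} 375 (2022), 3061--3087.

\bibitem{CKZ} M.-D. Choi, D. W. Kribs and K. \.Zyczkowski, Higher-rank numerical ranges and compression problems, \emph{Linear Algebra Appl.} 418 (2006), 828--839.

\bibitem{Fl} H. Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} 37 (1962), 10--16.

\bibitem{Fo} P. J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton Univ. Press, Princeton, 2010.

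\bibitem{F} A. M. Frieze, On the independence number of random graphs, \emph{Discrete Math.} 81 (1990), 171--175.

\bibitem{GW} H.-L. Gau and P. Y. Wu, Higher-rank numerical ranges and Kippenhahn polynomials, \emph{Linear Algebra Appl.} 438 (2013), 3054--3061; arXiv:1208.1333.

\bibitem{KLV} E. Knill, R. Laflamme and L. Viola, Theory of quantum error correction for general noise, \emph{Phys. Rev. Lett.} 84 (2000), 2525--2528.

\bibitem{LP} C.-K. Li and Y.-T. Poon, Generalized numerical ranges and quantum error correction, \emph{J. Operator Theory} 66 (2011), 335--351.

\bibitem{LS} C.-K. Li and N.-S. Sze, Canonical forms, higher rank numerical ranges, totally isotropic subspaces, and matrix equations, \emph{Proc. Amer. Math. Soc.} 136 (2008), 3013--3023.

\bibitem{L} B. Liu, Rank-two scalar compressions and the dimension threshold for a correctable qubit, arXiv:2612.14414.

\bibitem{M} J. Milnor, On the Betti numbers of real varieties, \emph{Proc. Amer. Math. Soc.} 15 (1964), 275--280.

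\bibitem{S} E. Subag, Concentration for the zero set of large random polynomial systems, preprint, 2023.

\bibitem{W} N. Weaver, The ``quantum'' Tur\'an problem for operator systems, \emph{Pacific J. Math.} 301 (2019), 335--349.

\bibitem{Z} Y. Zhang, Scalar compressions and asymptotically optimal tough error models, preprint, November 2026.

\end{thebibliography}

\end{document}
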